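\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{claim}{Claim}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{hyp}{Hypothesis}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newcounter{rem}[section]
\renewcommand{\therem}{\thesection.\arabic{rem}}
\newcommand{\rem}{\medskip\refstepcounter{rem}\noindent{\sc Remark \therem}\ }
\newcounter{exa}[section]
\renewcommand{\theexa}{\thesection.\arabic{exa}}
\newcommand{\exa}{\medskip\refstepcounter{exa}\noindent{\sc Example \theexa}\ }
\newcommand{\bPf}{\noindent\textsc{Proof}\ \ }
\newcommand{\ePf}{\hspace*{\fill}$\Box$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
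\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{On the Distribution of Zeta-Values at $s=0$,\\ Class Groups and Iwasawa Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Fix an odd prime $p$ and a totally real field $k$. The values at $s=0$ of the
partial zeta-functions of an abelian CM extension $K/k$ make up the
Stickelberger element $\Theta_{K/k}(0)$. Deligne--Ribet~\cite{DR} and
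Cassou-Nogu\`es~\cite{CN} bounded its denominators and interpolated it
$p$-adically. Solomon~\cite{So1,So2} studied a companion $\Phi_{K/k}(0)$, built
from twisted zeta-functions, and proved and conjectured integrality properties
for it. By the work of Wiles~\cite{Wi} and Dasgupta--Kakde~\cite{DK}, these
zeta-values govern the minus class group of $K$ as a Galois module. All such
results are \emph{constraints}. This paper takes up the converse question:
which Stickelberger ideals, class groups and $p$-adic $L$-functions occur, and
how often?

We answer it in the following families. Let $\chi$ be a totally odd or totally
even character of $G_k$, of order prime to $p$ and not a power of the
Teichm\"uller character, and let $K$ be the field it cuts out. Let $\Delta$ be
\emph{any} finite abelian $p$-group. Consider the $\Delta$-extensions
$k_\psi/k$ in which a suitable finite set of primes splits, and which ramify
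only at primes that do not split completely in $K$. Order them by conductor and
put $K_\psi=Kk_\psi$. We prove the following.
\begin{itemize}
\item[(a)] For odd $\chi$, let $M_1$ be the $\chi$-part of the $p$-class group of
$K$. Every finite, cohomologically trivial module $M$ with $M_\Delta\cong M_1$
is the $\chi$-part of the $p$-class group of $K_\psi$ for a set of $\psi$ of
natural density $|\Aut M_1|/|\Aut M|$, and no other module occurs. This also
determines the distribution of Stickelberger ideals (Theorem~\ref{thm:class},
Corollary~\ref{cor:stick}).
\item[(b)] The Iwasawa module of $K_\psi$ obeys a random matrix law
(Theorem~\ref{thm:iwasawa}). For instance, when the module of $K$ is cyclic with
vanishing $\mu$-invariant, the Iwasawa polynomials of the twisted $p$-adic
$L$-functions are Haar-equidistributed among \emph{all} distinguished
polynomials of the relevant degree.
\item[(c)] For a set of $\psi$ of density one, the new components of $K_\psi$
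satisfy the Gross--Kuz'min conjecture ($\chi$ odd) and Leopoldt's conjecture
($\chi$ even). If the $\mu$-invariant for $K$ vanishes, they also satisfy
Greenberg's conjecture ($\chi$ even), and the non-trivial zeros of their
$p$-adic $L$-functions are simple ($\chi$ odd). See Theorem~\ref{thm:one}.
\end{itemize}
All three come from one result, Theorem~\ref{thm:main}. It holds over any number
field, for a wide class of $p$-adic families of Galois representations. It says
that the Selmer complex of a twist is distributed like a Haar-random lift, to
the group ring of $\Delta$, of the Selmer complex one started with. No
unproved hypothesis is used.

Laws of type~(a) belong to the Galois-module form of the Cohen--Lenstra
heuristics proposed by Greither~\cite{Gre}. The matrix model goes back to
Friedman--Washington~\cite{FW}, and Ellenberg--Jain--Venkatesh~\cite{EJV}
proposed it for $p$-adic $L$-functions. The closest theorems are those of
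Koymans--Pagano~\cite{KP} and above all Smith~\cite{Sm}, which grew out of
Gerth's work~\cite{Ge}. They treat twists of order $p$ of a module of finite
rank, and they allow all conductors. We allow fewer conductors. In return,
$\Delta$ is arbitrary, the whole module structure over its group ring is
retained, and the coefficient ring may be an Iwasawa algebra.

Taking differences over boxes of twists is Smith's idea, and the use of `silent'
primes is taken from Mazur--Rubin~\cite{MR}. Two observations make the proof
short. First, at silent primes a presentation matrix of the Selmer complex is a
\emph{polynomial} function of the twisting character, so Weyl's differencing
applies to it directly. Secondly, if the bases of the complex are chosen at
random, the top-degree part of this polynomial is controlled by a single triple
cup product.

The limits of the method should be stated at once. Our families have density
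zero among all $\Delta$-extensions, and the trivial character is excluded.
Nothing here bears on the existence of Stark units, and we do not prove
Solomon's congruence conjecture~\cite[Conj.~5.4]{So1}.

Section~\ref{sec:setup} introduces the characters and complexes.
Section~\ref{sec:equi} contains the main theorem and its proof. The consequences
(a)--(c) are drawn in Section~\ref{sec:appl}, and the last section has some
remarks and a conjecture.

We use the following notation. For a finite set $S$ of finite places of $k$,
$\cO_S$ is the ring of $S$-integers and $G_S$ is the Galois group of the maximal
extension unramified outside $S$ and $\infty$. A decomposition group at $v$ is
written $G_v$ and a Frobenius element at $\fq$ is written $\sigma_\fq$. A
character is \emph{split} at $S$ if it is trivial on $G_v$ for all $v\in S$. The
cyclotomic character is $\kappa$ and the Teichm\"uller character is $\omega$.
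Cochains are continuous, and $\E$ denotes an average. Throughout, $\Delta$ is
non-trivial of exponent $p^m$.

\section{The Characters $\psi$ and the Complexes $C(\psi)$}\label{sec:setup}
In this section and the next, $k$ is any number field. Let $R$ be a complete
noetherian local commutative ring with maximal ideal $\fm$ and finite residue
field $\F$ of characteristic $p$. Let $S_0$ be a finite set of finite places
containing those above $p$. Let $\cT$ be a free $R$-module of finite rank with a
continuous action of $G_{S_0}$, and put $\bar\cT=\cT/\fm\cT$.

\begin{hyp}\label{hyp}\
\begin{enumerate}
\item[(H1)] The $\Z$-span of the image of $G_k$ is dense in $\End_R(\cT)$.
\item[(H2)] Some $\sigma_0\in G_{k(\mu_p)}$ acts on $\cT$ as a scalar not
congruent to $1$ modulo $\fm$.
\item[(H3)] The $\F_p[G_k]$-modules $\bar\cT$ and $\Hom(\bar\cT,\mu_p)$ are not
isomorphic.
\item[(H4)] The order of $\Pic(\cO_{S_0})$ is prime to $p$.
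\end{enumerate}
\end{hyp}
By (H1) the two modules in (H3) are simple. We replace $\sigma_0$ by its
prime-to-$p$ component, so that it fixes every Galois $p$-extension of
$k(\mu_p)$. Condition (H4) can always be met by enlarging $S_0$.

Call a prime $\fq\notin S_0$ \emph{silent} if $N\fq\equiv1\pmod p$ and
$\sigma_\fq-1$ is invertible on $\bar\cT$. Let $\cX$ be the group of continuous
homomorphisms $\psi:G_k\to\Delta$ that are split at $S_0$ and ramified only at
silent primes. The conductor $\ff(\psi)$ is the product of the ramified primes.
The \emph{density} of a subset of $\cX$ is the limit, as $x\to\infty$, of its
proportion among the $\psi$ with $N\ff(\psi)\le x$.

Put $k_0=k(\mu_{p^m},(\cO_{S_0}^\times)^{1/p^m})$. Call a silent prime
\emph{special} if it splits completely in $k_0$. Since $\sigma_0$ fixes $k_0$,
the special primes have positive density. By (H4) and class field theory,
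restriction to inertia gives
\begin{equation}\label{eq:cft}
\cX\cong\Big\{(\psi_\fq)\in\bigoplus_{\fq\ \mathrm{silent}}\Hom(\cO_\fq^\times,\Delta)\ :\
\prod_\fq\psi_\fq(u)=1\ \ \forall\,u\in\cO_{S_0}^\times\Big\}.
\end{equation}
The component at a special prime is unconstrained. For the same reason, each
special $\fq$ carries a character $\phi_\fq:G_k\to\Z/p^m$ that is split at $S_0$,
unramified outside $\fq$ and surjective on inertia at $\fq$. It is unique up to a
unit, and we fix it. For a finite set $Q$ of special primes, every $\psi\in\cX$ is
then uniquely of the form
\begin{equation}\label{eq:dec}
\psi=\psi'\prod_{\fq\in Q}\delta_\fq^{\phi_\fq}\qquad
\text{with $\delta_\fq\in\Delta$ and $\psi'\in\cX$ unramified at $Q$.}
\end{equation}

\begin{lemma}\label{lem:count}
Let $Q$ be a finite set of special primes. With respect to density, the events
`$\fq\,|\,\ff(\psi)$' for $\fq\in Q$ are independent, with probabilities
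$(|\Delta|-1)/(N\fq+|\Delta|-1)$.
\end{lemma}
\bPf We count as in~\cite{Wo}. Let $n_Q(x)$ be the number of $\psi\in\cX$
unramified at $Q$ with $N\ff(\psi)\le x$. By~(\ref{eq:cft}) and orthogonality,
the corresponding Dirichlet series is the average over
$u\in\cO_{S_0}^\times\otimes\hat\Delta$ of the products
\[
\prod_{\fq\notin Q,\ \mathrm{silent}}\big(1+c_\fq(u)N\fq^{-s}\big),\qquad
c_\fq(u)=\sum_{\psi_\fq\ne1}\langle\psi_\fq,u\rangle\in\{c_\fq(1),-1\}.
\]
Extend $c_\fq(u)$ by zero to the other primes. It depends only on the Frobenius
class of $\fq$ in $k_0(\bar\cT)/k$. Comparison with Artin $L$-functions shows
that the product is $(s-1)^{-\alpha(u)}$ times a function holomorphic on
$\mathrm{Re}(s)\ge1$, where $\alpha(u)$ is the mean of $c_\fq(u)$. For $u=1$ this
function is non-zero at $1$, and $\alpha(1)>0$. Also $\alpha(u)\le\alpha(1)$, with
equality only if the two products coincide. Delange's Tauberian
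theorem~\cite{De} therefore gives $n_Q(x)\sim cx(\log x)^{\alpha(1)-1}$ with $c>0$.

By~(\ref{eq:dec}), the number of $\psi$ whose conductor has norm at most $x$ and
$Q$-part $\fq_1\cdots\fq_r$ is
\[
(|\Delta|-1)^r\,n_Q(x/N\fq_1\cdots N\fq_r)\sim n_Q(x)\prod_i\frac{|\Delta|-1}{N\fq_i}.
\]
The lemma follows.\ePf

Consequently, if $P$ is a set of special primes with $\sum_{\fq\in P}1/N\fq=\infty$
and $n$ is fixed, then $\ff(\psi)$ has at least $n$ prime factors in $P$ for a
set of $\psi$ of density one. Given $\ff(\psi)$, the $\delta_\fq$ at its special
prime factors are independent and uniform on $\Delta\setminus\{1\}$. In
particular the surjective $\psi$ have density one.

We turn to Selmer complexes~\cite{Ne}. For each $v\in S_0$ fix a complex $L_v$ of
finite free $R$-modules in degrees $0$ and $1$, and a chain map
$i_v:L_v\to C^\bullet(G_v,\cT)$, such that
\begin{equation}\label{eq:L}
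H^j(L_v\otimes\F)\to H^j(G_v,\bar\cT)\ \text{ is bijective for $j=0$ and injective for $j=1$.}
\end{equation}
Let $R'$ be a local $R$-algebra that is finite as an $R$-module. Let
$\psi:G_k\to R'^\times$ be a residually trivial character, split at $S_0$ and
unramified outside a finite set $S\supset S_0$ whose other members are silent. For
a finitely generated $R'$-module $N$, let $M$ be $N\otimes_R\cT$ with its action
twisted by $\psi$. Put $L_v=0$ for $v\in S\setminus S_0$, and define $C(N,\psi)$ by
\[
C^j(N,\psi)=C^j(G_S,M)\oplus\bigoplus_{v\in S}(L_v^j\otimes_RN)\oplus\bigoplus_{v\in S}C^{j-1}(G_v,M),
\]
\[
d(x,u,a)=(dx,\ du,\ \res x-i(u)-da).
\]
The triples with $u=0$ form the complex of compactly supported cochains, whose
cohomology we write $H_c^j(G_S,M)$.

At a silent prime $\fq$ the complex $C^\bullet(G_\fq,M)$ is acyclic, by local
duality and the local Euler characteristic formula. If $M$ is unramified at
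$\fq$, then $\sigma_\fq-1$ is also invertible on the cohomology of inertia. So
$C(N,\psi)$ is independent of $S$ up to canonical quasi-isomorphism, compatibly
with inflation and Poitou--Tate duality. Moreover $C(R',\psi)$ is perfect and
$C(R',\psi)\otimes^{\mathbf L}_{R'}N\simeq C(N,\psi)$
(see~\cite[Ch.~3, 4]{Ne} or~\cite[1.6.5]{FK}).

\begin{lemma}\label{lem:amp}
For finite $N$, the cohomology of $C(N,\psi)$ lies in degrees $1$ and $2$. The map
$H^1(C(N,\psi))\to H^1(G_S,M)$ is injective, and the sequence
\begin{equation}\label{eq:H2}
\bigoplus_vH^1(L_v\otimes N)\to H^2_c(G_S,M)\to H^2(C(N,\psi))\to0
\end{equation}
is exact.
\end{lemma}
\bPf By~(\ref{eq:L}) and d\'evissage, the cone of
$L_v\otimes N\to C^\bullet(G_v,M)$ has cohomology only in degrees $\ge1$. By (H2),
$H^0(G_S,M)=0$. This gives the vanishing in degrees $\le0$ and the injectivity.
The quotient of $C(N,\psi)$ by the compactly supported cochains lies in degrees
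$0$ and $1$. This gives~(\ref{eq:H2}). It also gives the vanishing in degrees
$\ge3$, because $H^3_c(G_S,M)$ is dual to $\Hom_{G_k}(M,\mu_{p^\infty})$, which is
zero by (H2).\ePf

Thus $C(R,1)$ is represented by a complex $R^a\to R^b$ in degrees $1,2$, whose
matrix $A_1$ has entries in $\fm$. We fix $A_1$. Let $I$ be the augmentation
ideal of $R[\Delta]$. For $\psi\in\cX$, the complex $C(\psi):=C(R[\Delta],\psi)$ is
likewise represented by a $b\times a$ matrix over $R[\Delta]$. Minimal complexes
are unique up to isomorphism and invertible matrices lift, so we may take this
matrix to be an element $A_\psi$ of
\[
\cA:=A_1+\Mat_{b\times a}(I).
\]
We give $\cA$ its Haar probability measure. A function $F$ on $\cA$ is
\emph{invariant} if $F(A)=F(A')$ whenever $A'=UAV$ with $U$ and $V$ invertible. For
such $F$ the value $F(A_\psi)$ is well defined.

\section{Equidistribution}\label{sec:equi}
\begin{thm}\label{thm:main}
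Assume Hypothesis~\ref{hyp} and~(\ref{eq:L}). Let $F:\cA\to\mathbb{C}$ be locally
constant and invariant. Then
\[
\lim_{x\to\infty}\ \mathop{\E}_{\psi\in\cX,\ N\ff(\psi)\le x}F(A_\psi)=\int_\cA F .
\]
More precisely, for each $\eps>0$ the following holds for a set of $\psi$ of density
one: the average of $F(A_{\psi'})$ over the $\psi'\in\cX$ of conductor $\ff(\psi)$
is within $\eps$ of $\int_\cA F$.
\end{thm}
\bPf Let $\ff$ be the conductor of an element of $\cX$. Let $\cG$ be the Galois
group of the maximal abelian extension of exponent dividing $p^m$ that is split
at $S_0$ and unramified outside $\ff$. The complex attached to the tautological
character $G_k\to R[\cG]^\times$ is represented by a matrix $\bA$ over $R[\cG]$
with augmentation $A_1$. If $\psi$ has conductor $\ff$, then $\psi(\bA)$
represents $C(\psi)$.

Choose square matrices $\bU,\bV$ over $R[\cG]$ with augmentation the identity,
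independently and Haar-randomly, and put $\bA'=\bU\bA\bV$. Then
$F(A_\psi)=F(\psi(\bA'))$. For a continuous character $\lambda$ of the additive
group $\Mat_{b\times a}(I)$, put
\[
\beta_\lambda(\ff)=\mathop{\E}_{\bU,\bV}\Big|\mathop{\E}_{\ff(\psi)=\ff}\lambda\big(\psi(\bA')-A_1\big)\Big| .
\]
The function $F$ is a finite linear combination of the functions
$\lambda(A-A_1)$, with constant term $\int F$. So the theorem follows from the
next statement.

\begin{claim}\label{claim}
If $\lambda\ne1$ and $\eps>0$, then $\beta_\lambda(\ff(\psi))\le\eps$ for a set of
$\psi$ of density one.
\end{claim}

The arithmetic input to the Claim concerns first-order deformations. Suppose for
the moment that $R$ is finite and killed by $p^m$. Write $C=C(R,1)$ and
\[
\cE=\Hom_{D(R)}(C,C[1])\cong
\Mat_{b\times a}(R)\big/\big(\Mat_b(R)A_1+A_1\Mat_a(R)\big).
\]
For a special prime $\fq$, the complex $C(R[\eps]/(\eps^2),1+\phi_\fq\eps)$ is an
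extension of $C$ by $C$. Let $e_\fq\in\cE$ be its class. If the complex is
represented by $A_1+E\eps$, then $e_\fq$ is the class of $E$, up to a fixed sign.

\begin{prop}\label{prop:key}
Suppose that $R$ is finite and killed by $p^m$. For every non-trivial character
$\nu$ of $\cE$, the special primes with $\nu(e_\fq)\ne1$ have positive lower density.
\end{prop}
We postpone the proof to the end of the section, and return to a general $R$.

\medskip
\noindent\textsc{Proof of Claim~\ref{claim}}\ \ \emph{Step 1: the degree.}
Let $t\ge1$ be the largest integer such that $\lambda$ is non-trivial on
$\Mat_{b\times a}(I^t)$. The $R$-module $I^t/I^{t+1}$ is spanned by products of
elements $\delta-1$. So there are $\delta_1,\dots,\delta_t\in\Delta$ for which
\[
\lambda_0(E):=\lambda\big(E(\delta_1-1)\cdots(\delta_t-1)\big)
\]
is a non-trivial character of $\Mat_{b\times a}(R)$. Since $p^mI\subset I^2$, it
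factors through $\Mat_{b\times a}(R_0)$ for a finite quotient $R_0$ of $R/p^m$. Put
\[
B=R_0[\eps_1,\dots,\eps_{t-1}]/(\eps_1^2,\dots,\eps_{t-1}^2).
\]

\emph{Step 2: good conductors.} Fix $n\ge1$ and $\eta>0$. By Lemma~\ref{lem:count}
there are disjoint finite sets $P_1,\dots,P_{t-1}$ of special primes such that,
outside a set of density at most $\eta$, the conductor has at least $n$ prime
factors in each $P_i$. Put $S_1=S_0\cup\bigcup P_i$.

Consider tuples $\theta=(\theta_1,\dots,\theta_{t-1})$ with
$\theta_i=\sum_{\fq\in P_i}a_\fq\phi_\fq$ and $a_\fq\in\Z/p^m$. Call $\theta$
\emph{admissible} if each $\theta_i$ has at least one unit coefficient. Let
$\cT_\theta$ be $\cT\otimes_RB$ twisted by $\prod_i(1+\theta_i\eps_i)$.

If $\theta$ is admissible, then $(B,\cT_\theta,S_1)$ satisfies
Hypothesis~\ref{hyp}. Only (H1) needs comment. An inertia element at a prime where
$\theta_i$ has a unit coefficient shows that the span of $G_k$ contains the scalar
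$\eps_i$. This span is a ring that surjects onto $\End(\cT\otimes R_0)$, and the
$\eps_i$ are nilpotent, so it is all of $\End_B(\cT_\theta)$.

We use the local conditions $L_v\otimes B$ at $S_0$ and $0$ at $S_1\setminus S_0$.
They satisfy~(\ref{eq:L}). A prime that is special for $S_1$ is special for $S_0$,
with the same $\phi_\fq$. Let $\cE_\theta$ be the group $\cE$ for these data. For
each non-trivial character $\nu$ of $\cE_\theta$, let $P(\theta,\nu)$ be the set of
primes given by Proposition~\ref{prop:key}. There are finitely many pairs
$(\theta,\nu)$.

Call $\ff$ \emph{good} if it has at least $n$ prime factors in each $P_i$, at least
$n$ in each $P(\theta,\nu)$, and at least $n$ special prime factors outside $S_1$.
By Lemma~\ref{lem:count}, the $\psi$ whose conductor is not good have upper density
at most $\eta$. As $n$ and $\eta$ are arbitrary, it suffices to prove that
\begin{equation}\label{eq:bound}
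\beta_\lambda(\ff)^{2^{t-1}}\le(t-1)2^{-n}+(2/3)^n\qquad\text{for good $\ff$.}
\end{equation}

\emph{Step 3: differencing.} For $i<t$, let $Q_i$ be the set of primes of $P_i$
dividing $\ff$. Let $Q_t$ be the set of the remaining special primes dividing
$\ff$. Take $\psi$ uniformly at random with conductor $\ff$, and decompose it as
in~(\ref{eq:dec}) with $Q=\bigcup Q_i$. Condition on $\psi'$, and on the class of
$\delta_\fq$ modulo $\langle\delta_i\rangle$ for each $\fq\in Q_i$ with $i<t$. Then
\[
\psi=\psi_0\cdot\delta_1^{\varphi_1}\cdots\delta_{t-1}^{\varphi_{t-1}}\cdot\psi_t,\qquad
\varphi_i=\sum_{\fq\in Q_i}a_\fq\phi_\fq,\qquad
\psi_t=\prod_{\fq\in Q_t}\delta_\fq^{\phi_\fq}.
\]
Here $\psi_0$ is fixed, and the $a_\fq\in\Z/p^m$ and
$\delta_\fq\in\Delta\setminus\{1\}$ are independent. Each $a_\fq$ is uniform,
subject at most to the condition $\delta_i^{a_\fq}\ne1$. So it lies in a given class
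modulo $p$ with probability at most $1/(p-1)\le1/2$.

Write $\bA'=\sum_{g\in\cG}A'_g\,g$. Apply the Cauchy--Schwarz inequality once in each of
$\varphi_1,\dots,\varphi_{t-1}$. This replaces each $\varphi_i$ by two independent
copies, whose difference we call $\theta_i$. It replaces $\psi(\bA')$ by its
$(t-1)$-fold difference
\[
\pm\sum_gA'_g\,\psi_*(g)\,\psi_t(g)\prod_{i<t}\big(\delta_i^{\theta_i(g)}-1\big),
\]
where $\psi_*\in\cX$ does not depend on $\psi_t$. Now $\lambda$ is trivial on
matrices over $I^{t+1}$. So, as a function of $\psi_t$, the resulting value of
$\lambda$ is a constant of modulus one times $\ell_\theta(\psi_t)^{\pm1}$, where
\[
\ell_\theta(\psi_t)=\lambda\Big(\sum_gA'_g\,(\psi_t(g)-1)\prod_{i<t}\big(\delta_i^{\theta_i(g)}-1\big)\Big).
\]
For the same reason, $\ell_\theta$ is a \emph{homomorphism}, and
\begin{equation}\label{eq:ell}
\ell_\theta(\delta_t^{\phi_\fq})=\lambda_0\Big(\sum_gA'_g\,\phi_\fq(g)\,\theta_1(g)\cdots\theta_{t-1}(g)\Big).
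\end{equation}
A non-trivial character of $\Delta$ has average $-1/(|\Delta|-1)$ over
$\Delta\setminus\{1\}$. Hence $|\E\,\ell_\theta(\psi_t)|\le2^{-r}$, where $r$ is the
number of $\fq\in Q_t$ for which~(\ref{eq:ell}) is not $1$. With Jensen's inequality
we obtain
\[
\beta_\lambda(\ff)^{2^{t-1}}\le\E\,2^{-r},
\]
the average being over the conditioning, $\theta$, $\bU$ and $\bV$. The tuple
$\theta$ is independent of $\bU$ and $\bV$. It is admissible with probability at
least $1-(t-1)2^{-n}$.

\emph{Step 4: estimating $r$.} Fix an admissible $\theta$. Let
$B'=B\oplus\bigoplus_{\fq\in Q_t}B\eps_\fq$, with all products
$\eps_\fq\eps_{\fq'}$ equal to zero. The $R$-algebra homomorphism
\[
R[\cG]\to B',\qquad g\mapsto\prod_{i<t}(1+\theta_i(g)\eps_i)\cdot\Big(1+\sum_{\fq\in Q_t}\phi_\fq(g)\eps_\fq\Big)
\]
is surjective, as one sees from inertia elements. It maps the augmentation ideal
onto the ideal generated by the $\eps_i$ and $\eps_\fq$. Write the images of
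$\bA$, $\bU$ and $\bV$ as
\[
A_B+\sum E_\fq\eps_\fq,\qquad U\Big(1+\sum Y_\fq\eps_\fq\Big),\qquad\Big(1+\sum Z_\fq\eps_\fq\Big)V .
\]
Given $U$ and $V$, the matrices $Y_\fq$ and $Z_\fq$ over $B$ are independent and
uniform. For $E\in\Mat_{b\times a}(B)$, let $\nu(E)$ be the value of $\lambda_0$ on
the coefficient of $\eps_1\cdots\eps_{t-1}$ in $UEV$. Then $\nu$ is a non-trivial
character, and~(\ref{eq:ell}) equals
\[
\nu(E_\fq+Y_\fq A_B+A_BZ_\fq).
\]
There are two cases.

If $\nu$ is non-trivial on $\Mat_b(B)A_B+A_B\Mat_a(B)$, these values are
independent as $\fq$ varies. Each differs from $1$ with probability at least $2/3$.
Since $|Q_t|\ge n$, the conditional average of $2^{-r}$ is at most $(2/3)^n$.

Otherwise $\nu$ is a non-trivial character of $\cE_\theta$, because $A_B$ represents
the Selmer complex of $\cT_\theta$. For $\fq\in P(\theta,\nu)$ dividing $\ff$, the
value~(\ref{eq:ell}) is then $\nu(e_\fq)^{\pm1}\ne1$. Since $\ff$ is good, $r\ge n$.

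This proves~(\ref{eq:bound}), and with it the Claim.\ePf

\noindent\textsc{Proof of Prop.~\ref{prop:key}}\ \ \emph{Step 1: two cohomology classes.}
Let $N$ be the quotient of $R^a$ by the rows of $A_1$, and let $M=N\otimes_R\cT$. For
every finite $R$-module $N'$ we have $H^1(C(N',1))=\Hom_R(N,N')$. Let
$\mathbf x\in H^1(C(N,1))$ correspond to the identity. In terms of matrices one
sees that $e\mapsto e(\mathbf x)$ is an isomorphism
\[
\cE\cong N^b/A_1N^a=H^2(C(N,1)).
\]
Put $M^*=\Hom(M,\mu_{p^m})$ and write $\mu_{p^m}$ additively. By~(\ref{eq:H2}) and
Poitou--Tate duality, $\nu$ is given on $H^2_c(G_{S_0},M)$ by pairing with the class
of a cocycle $y\in Z^1(G_{S_0},M^*)$. This class is non-zero. At each $v\in S_0$ it
is orthogonal to the image of $H^1(L_v\otimes N)$.

Let $x\in Z^1(G_{S_0},M)$ be the global component of a cocycle representing
$\mathbf x$. Then $x\cup y\in H^2(G_{S_0},\mu_{p^m})$ is locally trivial at $S_0$.
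The group of such classes is $\Pic(\cO_{S_0})/p^m$, which is zero. Hence
\[
x\cup y=dz\qquad\text{for some }z\in C^1(G_{S_0},\mu_{p^m}).
\]
Let $\Omega$ be the open set of $\sigma\in G_{S_0}$ that fix $k_0$ and for which
$\sigma-1$ is invertible on $\bar\cT$. It contains $\sigma_0$. Define a locally
constant function on $\Omega$ by
\[
w(\sigma)=z(\sigma)-\big\langle(\sigma-1)^{-1}x(\sigma),\,y(\sigma)\big\rangle .
\]

\emph{Step 2: $\nu(e_\fq)\ne1$ if and only if $w(\sigma_\fq)\ne0$.} This is a
Cassels--Tate type calculation (compare~\cite{MS}). Let $\fq$ be special, put
$\phi=\phi_\fq$ and work with $S=S_0\cup\{\fq\}$. The class $\mathbf x$ is
represented by $(x,u,a)$, where $a_\fq=(\sigma_\fq-1)^{-1}x(\sigma_\fq)$.

Twisting by $1+\phi\eps$ adds $\eps\,\phi\cup(\cdot)$ to the differential on
cochains, and $\phi$ vanishes on $G_v$ for $v\in S_0$. So $e_\fq(\mathbf x)$ is
represented, up to sign, by the compactly supported cocycle with global component
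$\phi\cup x$, component $-\phi\cup a_\fq$ at $\fq$, and no other component.

Take the cup product with $y$ and add the coboundary of $(\phi\cup z,0,0)$. The
global component becomes $\phi\cup x\cup y-\phi\cup dz=0$. What remains is
$\phi\cup(z-a_\fq\cup y)$ at $\fq$. Thus $\nu(e_\fq)$ is trivial exactly when the
local invariant of this class is zero.

Now $z-a_\fq\cup y$ is an unramified cocycle on $G_\fq$ with values in $\mu_{p^m}$,
and its value at $\sigma_\fq$ is $w(\sigma_\fq)$. As $\phi$ is surjective on inertia,
local duality shows that the invariant is zero if and only if $w(\sigma_\fq)=0$.

\emph{Step 3: $w$ is not identically zero.} Let $H\subset G_{S_0}$ be the subgroup
acting trivially on $\cT$ and on $\mu_{p^m}$. The image of $\sigma_0$ is central in
$G_{S_0}/H$, and $\sigma_0-1$ is invertible on $M$ and on $M^*$. So
$H^1(G_{S_0}/H,\cdot)$ vanishes on $M^*$ and on all quotients of $M$. The
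restrictions of $x$ and $y$ to $H$ are equivariant homomorphisms, and it follows that
$y(H)\ne0$.

By (H1), the submodule $x(H)$ has the form $N_1\otimes\cT$ for an $R$-submodule
$N_1$ of $N$. The class of $x$ then dies in $H^1(G_{S_0},(N/N_1)\otimes\cT)$. By
Lemma~\ref{lem:amp}, the projection $N\to N/N_1$ is zero. Hence $x(H)=M$.

By (H3), $M$ and $M^*$ have no composition factor in common. So
$(x,y)(H)=M\times y(H)$, and we can choose $g,h\in H$ with
\[
y(g)=0,\qquad\langle x(g),y(h)\rangle\ne0 .
\]
Let $c=(hg)^{-1}gh$. It lies in $H$ and satisfies $x(c)=y(c)=0$. It fixes $k_0$, because
$k_0/k(\mu_{p^m})$ is abelian. From $dz=x\cup y$ we get
$z(\sigma c)=z(\sigma)+z(c)$ whenever $\sigma$ fixes $\mu_{p^m}$. Taking $\sigma=hg$ gives
\[
z(c)=z(gh)-z(hg)=\langle x(h),y(g)\rangle-\langle x(g),y(h)\rangle\ne0 .
\]
Finally, $\sigma_0c\in\Omega$ and $w(\sigma_0c)=w(\sigma_0)+z(c)$. So $w$ is non-zero
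on a non-empty open subset of $\Omega$. Every prime outside $S_0$ with a Frobenius
element in $\Omega$ is special, and the Chebotarev density theorem completes the
proof. Theorem~\ref{thm:main} is now proved.\ePf

\rem\label{rem:null} Let $Z\subset\cA$ be closed, invariant and of measure zero.
Then $A_\psi\notin Z$ for a set of $\psi$ of density one. Indeed, the elements of
$\cA$ congruent to an element of $Z$ modulo $\fm^j$ form an open, closed, invariant
set, whose measure tends to zero as $j\to\infty$.

\section{Class Groups, Zeta-Values and Iwasawa Modules}\label{sec:appl}
From now on $k$ is totally real of degree $d$. Let $\chi$ be a totally odd or totally
even $p$-adic character of $G_k$, of order prime to $p$ and not a power of $\omega$.
Let $O=\Z_p[\chi]$, and let $K$ be the field cut out by $\chi$. Choose $S_0$ to
contain the primes above $p$ and those ramified in $K$, and to satisfy (H4).

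We shall use rank one modules $\cT$ with $\bar\cT=\F(\chi^{-1}\omega)$. Then (H2) holds
because $\chi$ is non-trivial on $G_{k(\mu_p)}$. Condition (H3) holds because a
complex conjugation acts with opposite signs on the two modules. The family $\cX$
consists of the $\psi$ that are split at $S_0$ and ramified only at primes with
$\chi(\sigma_\fq)\ne1$.

We may ignore the non-surjective $\psi$. For the others, let $k_\psi$ be the field cut out
by $\psi$ and put $K_\psi=Kk_\psi$. We identify $\Gal(k_\psi/k)$ with $\Delta$ by
means of $\psi^{-1}$. The subscript $1$ will refer to $K$ itself. The $\chi$-part of a
module is its tensor product with $O$ over $\Z_p[\Gal(K/k)]$.

\subsection{Class Groups and Stickelberger Elements}
Let $M_\psi$ be the $\chi$-part of the $p$-class group of $K_\psi$. It is an
$O[\Delta]$-module.

\begin{thm}\label{thm:class}
Let $\chi$ be totally odd. Each $M_\psi$ has projective dimension at most one over
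$O[\Delta]$ (that is, it is cohomologically trivial), and its $\Delta$-coinvariants
are isomorphic to $M_1$. Conversely, for every finite $O[\Delta]$-module $M$ with
these two properties, the set of $\psi$ with $M_\psi\cong M$ has density
\[
|\Aut_O(M_1)|\,\big/\,|\Aut_{O[\Delta]}(M)| .
\]
\end{thm}
\bPf Take $R=O$ and $\cT=O(\chi^{-1}\kappa)$, so that (H1) holds. For $v\in S_0$ we
have $H^0(G_v,\cT)=0$. By Kummer theory, $H^1(G_v,\cT)$ contains the $\chi$-part of the
completed semilocal units of $K$ at $v$, with torsion-free quotient. Let $L_v$ be a
free resolution of this submodule, in degrees $0$ and $1$. Then~(\ref{eq:L}) holds.

By Shapiro's lemma, $H^1(C(\psi))$ is the $\chi$-part of the completed unit group of $K_\psi$.
This is zero, as $\chi$ is odd and different from $\omega$. By class field theory,
the group $H^2_c$ is the $\chi$-part of the Galois group of the maximal abelian
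pro-$p$ extension of $K_\psi$ unramified outside $S$. By~(\ref{eq:H2}),
$H^2(C(\psi))$ is its quotient by the inertia groups; those at silent primes have
trivial $\chi$-part. So $H^2(C(\psi))=M_\psi$. Hence $a=b$, and $A_\psi$ is an
injective matrix with cokernel $M_\psi$. This proves the first assertion.

By Theorem~\ref{thm:main}, the required density is the measure of the set of
$A\in\cA$ with cokernel $M$. We compute it as in~\cite{FW}. Put
$\gamma=\prod_{i=1}^b(1-|\F|^{-i})$. The module $M$ has minimal number of generators
$b$. So $O[\Delta]^b$ has $\gamma|M|^b/|\Aut M|$ submodules with quotient isomorphic
to $M$, and each is free of rank $b$. The columns of a Haar-random matrix generate a
given one with probability $\gamma|M|^{-b}$. A random matrix over $O[\Delta]$
therefore has cokernel $M$ with probability $\gamma^2/|\Aut M|$. Likewise its
augmentation has cokernel $M_1$ with probability $\gamma^2/|\Aut M_1|$. The matrices
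over $O$ with cokernel $M_1$ form a single orbit under
$\mathrm{GL}_b(O)\times\mathrm{GL}_b(O)$. So the probability conditional on the
augmentation being $A_1$ is the ratio of these two numbers.\ePf

Let $\Theta_\psi\in O[\Delta]$ be the $\chi$-part of $\Theta_{K_\psi/k}(0)$, where the
Euler factors at the ramified primes are omitted, as in~\cite{So1}. Dasgupta and
Kakde~\cite[Thm.~1.4]{DK} prove that the Fitting ideal of the dual of the smoothed
minus class group is the Sinnott--Kurihara ideal. In our $\chi$-part the smoothing
factor can be taken to be a unit, and every ramified prime either ramifies in $\chi$
or has $1-\chi(\sigma_\fq)$ invertible. As $M_\psi$ has a square presentation, their
theorem becomes $(\Theta_\psi)=(\det A_\psi)$.

\begin{cor}\label{cor:stick}
For totally odd $\chi$, the ideal $(\Theta_\psi)$ is distributed like $(\det A)$ for
Haar-random $A\in\cA$. Suppose that $M_1$ is cyclic and non-zero. Let
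$\Theta\in O[\Delta]$ be any non-zero-divisor whose augmentation generates
$(\Theta_1)$. Then $(\Theta_\psi)=(\Theta)$ for a set of $\psi$ of density
$|O/(\Theta_1)|\big/|O[\Delta]/(\Theta)|$.\ePf
\end{cor}
In the cyclic case, then, integrality, non-vanishing and the norm relation are the
only constraints on the Stickelberger ideal.

\exa Take $k=\Q$, $p=3$, $|\Delta|=3$, $S_0=\{3,31\}$ and $K=\Q(\sqrt{-31})$, which has
class number $3$. The $k_\psi$ are the cyclic cubic fields in which $3$ and $31$ split
and whose ramified primes are inert in $K$. For each $j\ge1$, the relative class
number of $K_\psi$ is exactly divisible by $3^{j+1}$ with density $2\cdot3^{-j}$.

\rem Suppose that $p$ is unramified in $K/\Q$, and let $\xi$ be a character of
$\Delta$. By the formulas of~\cite[\S2]{So1}, the value of $\chi\xi$ on
$\Phi_{K_\psi/k}(0)^*$ differs from $\xi(\Theta_\psi)$ by a Gauss sum, a discriminant
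and conductor factor, and Euler factors at silent primes. All of these are $p$-adic
units. So Corollary~\ref{cor:stick} also gives the joint distribution of the
valuations of Solomon's twisted zeta-values.

\subsection{Iwasawa Modules and $p$-adic $L$-Functions}
Let $k_\infty/k$ be the cyclotomic $\Z_p$-extension, with group $\Gamma$, and put
$\Lambda=O[[\Gamma]]\cong O[[T]]$. Let $X_\psi$ be the $\chi$-part of the Galois group of
the maximal unramified abelian pro-$p$ extension of $K_\psi k_\infty$. Let $X'_\psi$ be
its quotient by the decomposition groups above $p$.

\begin{thm}\label{thm:iwasawa}
There is a $b\times a$ presentation matrix $A_1$ of $X'_1$ over $\Lambda$, with $a=b$ for
odd $\chi$ and $a=b+d$ for even $\chi$, with the following property. The modules
$X'_\psi$ have presentation matrices $A_\psi$ over $\Lambda[\Delta]$ that lift $A_1$ and
are equidistributed among all lifts, in the sense of Theorem~\ref{thm:main}.
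\end{thm}
\bPf Take $R=\Lambda$, and let $g\in G_k$ act on $\cT=\Lambda$ by
$\chi^{-1}\kappa(g)[g]^{-1}$, where $[g]\in\Gamma$ is the image of $g$. The closed ring
generated by these elements contains their Teichm\"uller parts, hence $O$, hence
$\Gamma$. So (H1) holds.

For $v\in S_0$, local duality shows that $H^2(G_v,\cT)$ is $0$ or
$O[\Gamma/\Gamma_v]$, where $\Gamma_v$ is the decomposition group. It is a torsion module of
projective dimension at most one. Therefore $\tau_{\le1}C^\bullet(G_v,\cT)$ is
represented by a complex $L_v$ in degrees $0,1$ that satisfies~(\ref{eq:L}).

As before, $H^2(C(\psi))$ is the $\chi$-part of the Galois group of the maximal
abelian pro-$p$ extension of $K_\psi k_\infty$ unramified outside $S$, now modulo the
decomposition groups at $S$. Primes not above $p$ split in every unramified pro-$p$
extension of $K_\psi k_\infty$, so this is $X'_\psi$. The global Euler characteristic
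formula gives the value of $a-b$. Now apply Theorem~\ref{thm:main}.\ePf

Let $\xi\ne1$ be a character of $\Delta$, and let $\pi$ be a uniformiser of
$O'=O[\xi]$. Then $\xi$ maps $I$ onto $\pi O'[[T]]$. So if $A$ is Haar-random in $\cA$,
then $\xi(A)$ is Haar-random in $A_1+\pi\Mat(O'[[T]])$.

For odd $\chi$, the characteristic series of the $\xi$-component of $X'_\psi$ is
\[
f_{\psi,\xi}(T)=\det\xi(A_\psi).
\]
By Wiles' theorem~\cite{Wi}, its zeros are, after the usual change of variable, those
of the Deligne--Ribet function $L_p(s,(\chi\xi)^{-1}\omega)$, once the trivial zeros coming from
primes above $p$ that split in $K$ are removed.

\begin{cor}\label{cor:poly}
Let $\chi$ be odd. Suppose that $X'_1$ is a cyclic $\Lambda$-module, finitely generated
of rank $l\ge1$ over $O$. Then, for $\xi\ne1$, the distinguished polynomial of
$f_{\psi,\xi}$ is Haar-equidistributed among all distinguished polynomials of degree
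$l$ over $O'$.
\end{cor}
\bPf Here $a=b=1$. Let $f$ be Haar-random in $A_1+\pi O'[[T]]$, and let $P$ be
distinguished of degree $l$. The distinguished polynomial of $f$ is congruent to $P$
modulo $\pi^j$ if and only if $f\in(P,\pi^j)$. Since $A_1\in(P,\pi)$, this has
probability $|\F|^{-l(j-1)}$, whatever $P$ is.\ePf

\subsection{Statements of Density One}
\begin{lemma}\label{lem:rand}
Let $A$ be Haar-random in a coset of $\pi\Mat_{b\times a}(O'[[T]])$, with $a\ge b$.
Each of the following holds almost surely.
\begin{enumerate}
\item[(i)] $A(x)$ has rank $b$, for a given $x\in\bar\Q_p$ with $|x|<1$.
\item[(ii)] If $a=b$, then $\det A$ is non-zero and its zeros are simple.
\item[(iii)] If $a>b$, then $A(x)$ has rank $b$ for all $x$ with $|x|<1$.
\end{enumerate}
\end{lemma}
\bPf The entries of $A(x)$ are independent and have no atoms. So any non-zero
polynomial in them is almost surely non-zero. This gives~(i).

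We prove~(ii) by induction on $b$. Let $D$ be the upper left minor of size $b-1$. We may
assume that it is non-zero with simple zeros, which are finite in number and algebraic.
At such a zero $x$ the corresponding block has corank one. So $\det A(x)$ is a
non-zero polynomial in the last row and column, and is almost surely non-zero.

Next let $\pi u$ be the random part of the constant term of the corner entry, and fix
everything else. Then $\det A=\pi uD+E$ with $E$ fixed. If $x$ is a multiple zero
with $D(x)\ne0$, then $(E'D-ED')(x)=0$ and $\pi u=-E(x)/D(x)$. This leaves finitely many
values of $u$ if $E'D\ne ED'$. Otherwise $E/D$ is constant and there is at most one.
This proves~(ii).

For~(iii), apply~(ii) to the first $b$ columns. They have corank one at finitely many
points and full rank elsewhere. At those points the next column is almost surely
outside their span.\ePf

\begin{thm}\label{thm:one}
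Each of the following holds for a set of $\psi$ of density one, and for all characters
$\xi\ne1$ of $\Delta$.
\begin{enumerate}
\item[(i)] For odd $\chi$, $f_{\psi,\xi}$ does not vanish at a given $x\in\bar\Q_p$ with
$|x|<1$. In particular (for $x=0$), the $\chi\xi$-component of the Gross--Kuz'min
conjecture holds.
\item[(ii)] For odd $\chi$, the zeros of $f_{\psi,\xi}$ in a given disc $|T|\le\rho<1$ are
simple. If the $\mu$-invariant of $X'_1$ vanishes, all its zeros are simple.
\item[(iii)] For even $\chi$ and a given character $\varphi$ of $\Gamma$ of finite order,
the $\chi\xi\varphi$-component of Leopoldt's conjecture holds.
\item[(iv)] For even $\chi$, if the $\mu$-invariant of $X_1$ vanishes, then $X_\psi$ is
finitely generated over $O$ and has the same rank as $X_1$. In particular, if
$X_1$ is finite, as Greenberg's conjecture predicts, then so is $X_\psi$.
\end{enumerate}
\end{thm}
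\bPf Convergence in $O'[[T]]$ implies uniform convergence, together with the derivative, on
a disc $|T|\le\rho<1$. So the matrices failing Lemma~\ref{lem:rand}(i) form a closed
invariant set. The same is true of those failing (ii) or (iii) of the lemma at some
point of that disc. Remark~\ref{rem:null} now gives (i) and the first half of~(ii).
Here we use the Gross--Kuz'min conjecture in the form that the $\Gamma$-coinvariants
of $X'$ are finite (see~\cite{Gs}).

If $X'_1$ has $\mu$-invariant zero, some $b\times b$ minor of $A_1$ is non-zero modulo
$p$. The corresponding minor of $\xi(A_\psi)$ has Weierstrass degree independent of
$\psi$, so its zeros lie in a fixed disc. This completes~(ii).

For~(iii), the odd character $\omega\chi^{-1}$ defines the same family $\cX$ as $\chi$.
Its module $\cT$ specialises to $\chi\varphi$ at a point $x$ corresponding to a character
of $\Gamma$ of infinite order. The local modules $H^2(G_v,\cT)$ are not supported at
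$x$. So~(i), applied to $\omega\chi^{-1}$, shows that
$H^1(G_S,\bar\Q_p(\chi\xi\varphi))=0$ for all $\xi\ne1$. This says that
$\chi\xi\varphi$ does not occur in any $\Z_p$-power extension of the field it cuts out,
which is Leopoldt's conjecture for this component.

For~(iv), $X'_\psi$ is finitely generated over $O$ by Nakayama's lemma. By
Lemma~\ref{lem:rand}(iii), and the remark on minors just made, its $\xi$-components are
finite for a set of $\psi$ of density one. The kernel of $X_\psi\to X'_\psi$ is generated
by the finitely many decomposition groups above $p$. An open subgroup of $\Gamma$,
independent of $\psi$, acts trivially on it. If this kernel had an infinite
$\xi$-component, then $\chi\xi\varphi$ would be a quotient of $X_\psi\otimes\bar\Q_p$ for
one of finitely many $\varphi$. This would give a non-zero class in
$H^1(G_S,\bar\Q_p(\chi\xi\varphi))$, which~(iii) excludes. Finally, the $\Delta$-invariant
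part of $X_\psi\otimes\Q$ is $X_1\otimes\Q$.\ePf

\begin{cor}
Let $K/k$ be a quadratic CM extension not contained in $k(\mu_p)$. For a set of
$\psi$ of density one, the CM field $K_\psi$ has the same Gross--Kuz'min defect as $K$.
If $K$ is abelian over $\Q$, these fields $K_\psi$ satisfy the Gross--Kuz'min conjecture.
\end{cor}
\bPf The first statement is Theorem~\ref{thm:one}(i) for the quadratic character of $K/k$.
The conjecture holds for abelian fields by Greenberg~\cite{Gb}.\ePf

\section{Remarks and Conjectures}
\subsection{The Hypotheses}
Some restriction on the conductors is needed for a law like Theorem~\ref{thm:class}. By
genus theory, the number of generators of $M_\psi$ grows with the number of ramified
primes that split completely in $K$, and a typical conductor has many of these. Among
all $\Delta$-extensions, one can only hope for a limit law after removing a genus
contribution, as in~\cite{Ge,KP,Sm}.

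Condition (H3) was used only to make the classes $x$ and $y$ independent. When $\cT$ is
self-dual, duality imposes a symmetry on $A_\psi$, and one should expect
equidistribution only among the lifts with that symmetry. We have not proved this.

\subsection{All Conductors}
If $\chi$ is a power of $\omega$, there are no silent primes and our argument does not
start. This is why Theorem~\ref{thm:one}(iii) does not give Leopoldt's conjecture for
the whole of $K_\psi$. Unlike the limit laws, the statements of density one still make
sense in that case, and for all conductors. They suggest the following weak form of
Leopoldt's conjecture, which we leave open.
\begin{conj}
Let $k$ be totally real and let $\Delta$ be a finite abelian $p$-group. Order all
$\Delta$-extensions of $k$ by conductor. Then those with the same Leopoldt defect at $p$
as $k$ have density one.
\end{conj}

\end{document}
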